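\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}
\allowdisplaybreaks

\begin{document}

\title{Nonexistence of extremal singly even self-dual codes
of lengths $56$ and $24m+2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that there is no binary singly even self-dual $[56,28,12]$ code.
This answers a question left open by Conway and Sloane in 1990, and it
completes the determination of the largest minimum weight of singly even
self-dual codes for all lengths up to $68$.
The proof is a parity argument on the shadow, which also excludes
extremal singly even codes of length $104$ and of further lengths
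congruent to $4$, $6$, $8$ or $10$ modulo $24$.
Combining it with the Johnson bounds, we show that there is no self-dual
$[24m+2,12m+1,4m+4]$ code for any $m$.
Thus Rains' bound can be lowered by $2$ for every length congruent to $2$
modulo $24$.
\end{abstract}

\section{Introduction}\label{Sec:1}

A binary code $C$ is \emph{self-dual} if it equals its dual code $C^\perp$.
Such a code is \emph{doubly even} (Type~II) if all its weights are
divisible by $4$, and \emph{singly even} (Type~I) otherwise
(see~\cite{RS} for a survey).
Rains~\cite{R98} proved that the minimum weight $d$ of a self-dual code of
length $n\not\equiv22\pmod{24}$ satisfies
\begin{equation}\label{eq:Rains}
 d\leq4\left\lfloor\frac n{24}\right\rfloor+4.
\end{equation}
Codes attaining this bound are called \emph{extremal}.

Write $d_I(n)$ for the largest minimum weight of a singly even self-dual
code of length $n$.
The systematic study of $d_I(n)$ goes back to Conway and
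Sloane~\cite[Table~I]{CS}.
The smallest length that has remained undecided is $56$, where $d_I(56)$ is
$10$ or $12$.
A singly even self-dual $[56,28,12]$ code would have one of two weight
enumerators, with $4606$ or $4862$ codewords of weight $12$.
Yorgov~\cite{Y} excluded the second one.
The first one has remained open (see~\cite{H20} and~\cite{HS}), and the
existence problem was still recorded as unsolved in October
2026~\cite{H60}.
We show that no such code exists.
Hence $d_I(56)=10$, and $d_I(n)$ is known for all even $n\leq68$.

The same argument applies to other lengths.
Yorgov~\cite{Y} proved that if $m$ is even and $\binom{5m}m$ is odd, then
the shadow of an extremal singly even code of length $24m+8$ has no vector
of weight $4$.
We prove that such a code does not exist at all, and we deduce that
$d_I(104)=18$.
For the lengths $24m+2$, $24m+4$ and $24m+6$, Han and Lee~\cite{HL}
excluded extremal codes for certain $m$, including
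$1\leq m\leq6$, $8\leq m\leq12$ and $16\leq m\leq22$
(see~\cite[Remark~2]{BW}).
The first case left open was a $[170,85,32]$ code.
Results under assumptions on the minimum weight of the shadow are given
in~\cite{BW} and~\cite{ZMFG}.
By~\cite{R03}, extremal singly even codes exist for only finitely many
lengths, but no explicit bound is given there.
We exclude further values of $m$ for the lengths $24m+4$ and $24m+6$,
beginning with $m=7$, and we exclude every $m$ for the length $24m+2$.

Our main idea is taken from Harada's proof~\cite[Section~3.7]{H26} that a
unimodular lattice in dimension $58$ has minimum norm at most $5$.
There, a harmonic identity for the short vectors of the shadow is evaluated
at a lattice vector of odd norm. The result contradicts a congruence that
holds for each shadow vector separately.
We do the same for codes, with a harmonic identity of degree one and a
codeword of weight $2$ modulo $4$.
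Harmonic weight enumerators are due to Bachoc~\cite{B99}, and Bachoc and
Gaborit~\cite{BG} used them to obtain $1$-designs from codes with long
shadows.
For the length $24m+2$ we also regard the shadow vectors of a given weight
as a constant weight code, as was done in~\cite{CS} and~\cite{HM}.

Section~\ref{Sec:2} collects notation and the known results that we need.
Section~\ref{Sec:3} contains the parity theorem and all the nonexistence
proofs.
In Section~\ref{Sec:4}, we match the new upper bounds at lengths $56$ and
$104$ and tabulate $d_I(n)$.
No computer calculation is used.

\section{Preliminaries}\label{Sec:2}

All codes in this paper are binary.
We write $\wt(x)$ for the weight of $x\in\FF_2^n$, $x\cdot y$ for the
standard inner product, and $\1$ for the all-one vector.
The number of coordinates at which both $x$ and $y$ equal $1$ is denoted by
$|x\cap y|$.

\subsection{Self-dual codes and shadows}

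Let $C$ be a singly even self-dual code of length $n=2N$ and minimum
weight $d$. All weights in $C$ are even, so $\1\in C$.
The codewords of weight divisible by $4$ form a subcode $C_0$ of index $2$.
The \emph{shadow} of $C$ is $S=C_0^\perp\setminus C$, which is a coset
of~$C$. A vector of $S$ is orthogonal to $C_0$ but not to $C$. Therefore
\begin{equation}\label{eq:odd}
 |s\cap u|\text{ is odd whenever }s\in S,\ u\in C
 \text{ and }\wt(u)\equiv2\pmod4.
\end{equation}
Let $B_w$ be the number of vectors of weight $w$ in $S$, with $B_w=0$ for
$w<0$. We have $B_0=0$.
By~\cite[Theorem~5]{CS}, there are numbers $a_j$ such that
\begin{align*}
 \sum_{c\in C}y^{\wt(c)}
 &=\sum_{j=0}^{\lfloor n/8\rfloor}
   a_j(1+y^2)^{N-4j}\bigl(y^2(1-y^2)^2\bigr)^j,\\
 \sum_wB_wy^w
 &=\sum_{j=0}^{\lfloor n/8\rfloor}b_j\,y^{N-4j}(1-y^4)^{2j},
 \qquad\text{where }b_j=(-1)^j2^{N-6j}a_j.
\end{align*}
In particular, all weights in $S$ are congruent to $N$ modulo $4$.

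For a positive integer $t$, define the polynomials
\[
 P_t(X)=\binom{X+t-1}{2t-1}=\frac{X}{(2t-1)!}\prod_{h=1}^{t-1}(X^2-h^2)
 \quad\text{and}\quad
 Q_t(X)=\frac XtP_t(X).
\]
Rains inverted the two expansions above as follows.
Here $[y^k]f(y)$ is the coefficient of $y^k$ in the power series $f(y)$.

\begin{lem}[{\cite{R98}; see also~\cite[Section~2]{BW}}]\label{lem:Rains}
Let $1\leq t\leq\lfloor n/8\rfloor$. Then
\begin{equation}\label{eq:bS}
 b_t=\sum_{i\geq t}Q_t(i)B_{N-4i}.
\end{equation}
If $d\geq2t+2$, then
\begin{equation}\label{eq:bC}
 b_t=(-1)^{t+1}2^{N-6t}\,\frac Nt\,
 [y^{t-1}](1+y)^{4t-N-1}(1-y)^{-2t}.
\end{equation}
\end{lem}

Doubly even self-dual codes exist only for lengths divisible by $8$.
For all other lengths, every self-dual code is singly even and has a shadow.

\subsection{Constant weight codes}

Let $A(n,2\delta,w)$ be the largest size of a set of vectors of weight $w$
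in $\FF_2^n$ with mutual distances at least $2\delta$.
The Johnson bounds~\cite[Chapter~17, Section~2]{MS} state that
\begin{align}
 A(n,2\delta,w)&\leq\frac nw\,A(n-1,2\delta,w-1),\label{eq:J1}\\
 A(n,2\delta,w)&\leq\frac{\delta n}{w^2-wn+\delta n}
 \qquad\text{if }w^2-wn+\delta n>0.\label{eq:J2}
\end{align}
The sum of two distinct shadow vectors is a nonzero codeword.
Hence $B_w\leq A(n,d,w)$, and $S$ contains at most one vector of weight
less than $d/2$.

\section{Upper bounds on minimum weights}\label{Sec:3}

We first prove that the numbers $b_t$ in~\eqref{eq:bC} must be even.
We then apply this to length $56$, to the lengths $24m+2l$ with
$1\leq l\leq5$, and in more detail to the length $24m+2$.

\subsection{Preliminary results}

We keep the notation of Section~\ref{Sec:2}.
For $x\in\FF_2^n$ and $1\leq p\leq n$, put
\[
 \varepsilon_p(x)=(-1)^{x_p}
 \quad\text{and}\quad
 \iota(x)=\frac{N-\wt(x)}4=\frac18\sum_{q=1}^n\varepsilon_q(x).
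\]
Then $\iota(s)$ is an integer for every $s\in S$. Let
\[
 X_t=\{s\in S\mid\iota(s)\geq t\}=\{s\in S\mid\wt(s)\leq N-4t\}.
\]

The next lemma says that $X_t$, with suitable multiplicities, covers all
coordinates equally often.
It is an identity for harmonic weight enumerators of degree one, of the kind
used in~\cite{B99} and~\cite{BG}. We give a direct proof.

\begin{lem}\label{lem:design}
Suppose that $t\geq1$ and $d\geq2t+2$. Then the integer
\[
 r_p=\sum_{s\in X_t,\ s_p=1}P_t(\iota(s))
\]
does not depend on the coordinate $p$.
\end{lem}

\begin{proof}
Let $F$ be a real polynomial of degree less than $d$ in
$\varepsilon_1,\ldots,\varepsilon_n$. We claim that
\begin{equation}\label{eq:OA}
 \sum_{s\in S}F(s)=2^{-N}\sum_{x\in\FF_2^n}F(x).
\end{equation}
Since $\varepsilon_p^2=1$, it suffices to consider $F(x)=(-1)^{v\cdot x}$
with $\wt(v)<d$.
If $v$ is zero, both sides are $2^N$.
Otherwise $v\notin C=C^\perp$, so $F$ sums to zero on every coset of $C$,
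and both sides vanish.

Apply~\eqref{eq:OA} to $F=P_t(\iota)\varepsilon_p$, which has degree $2t$.
By symmetry, the right-hand side is independent of $p$.
The map $s\mapsto s+\1$ preserves $S$ and changes the signs of $\iota$ and
$\varepsilon_p$.
The polynomial $P_t$ is odd, and it vanishes at the integers $i$ with
$|i|<t$.
Therefore the left-hand side equals
\[
 2\sum_{s\in X_t}P_t(\iota(s))\varepsilon_p(s)
 =2\sum_{s\in X_t}P_t(\iota(s))-4r_p.
\]
It follows that $r_p$ is independent of $p$.
\end{proof}

\begin{thm}\label{thm:parity}
Let $C$ be a singly even self-dual code of length $n$ and minimum weight
$d$. If $1\leq t\leq\lfloor n/8\rfloor$ and $d\geq2t+2$, then $b_t$ is an
even integer.
\end{thm}

\begin{proof}
Let $r$ be the common value of the integers $r_p$.
Since $C$ is singly even, there is a codeword $u$ with
$\wt(u)\equiv2\pmod4$.
Summing $r_p$ over the support of $u$, we obtain
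\[
 \sum_{s\in X_t}P_t(\iota(s))\,|s\cap u|=r\wt(u).
\]
The right-hand side is even.
By~\eqref{eq:odd}, every $|s\cap u|$ is odd. Hence
\begin{equation}\label{eq:G}
 \sum_{i\geq t}P_t(i)B_{N-4i}=\sum_{s\in X_t}P_t(\iota(s))\equiv0\pmod2.
\end{equation}
For every integer $i\geq t$, we have
\[
 Q_t(i)-P_t(i)=\frac{i-t}t\binom{i+t-1}{2t-1}=2\binom{i+t-1}{2t},
\]
which is an even integer.
The assertion now follows from~\eqref{eq:bS} and~\eqref{eq:G}.
\end{proof}

\subsection{Length 56}

The bound~\eqref{eq:Rains} gives $d_I(56)\leq12$.

\begin{thm}\label{thm:56}
There is no singly even self-dual $[56,28,12]$ code.
\end{thm}

\begin{proof}
Suppose that such a code exists. By~\eqref{eq:bC} with $N=28$ and $t=5$,
\begin{align*}
 b_5&=\frac14\cdot\frac{28}5\,[y^4](1+y)^{-9}(1-y)^{-10}\\
    &=\frac75\,[y^4](1+y)(1-y^2)^{-10}=\frac75\cdot55=77.
\end{align*}
This number is odd, contrary to Theorem~\ref{thm:parity}.
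\end{proof}

\begin{rem}
Here is the same proof in concrete terms.
Equation~\eqref{eq:bS} reads $B_8+12B_4=77$, and $B_4\leq1$.
The case $B_4=1$ is the one excluded in~\cite{Y}.
In the remaining case, $S$ has exactly $77$ vectors of weight $8$.
By Lemma~\ref{lem:design}, each coordinate lies in $77\cdot8/56=11$ of them,
so their sum is $\1\in C$.
But a sum of an odd number of vectors of the coset $S$ lies in $S$.
\end{rem}

\subsection{Lengths $24m+2l$ with $1\leq l\leq5$}

For $m\geq1$, put $K=\binom{5m}m$, and let $\nu(m)$ be the exponent of the
largest power of $2$ dividing $K$.
By Kummer's theorem, $\nu(m)=2\sigma(m)-\sigma(5m)$, where $\sigma(k)$ is
the sum of the binary digits of $k$.
The first values are listed in Table~\ref{Tab:nu}.

\begin{table}[thb]
\caption{Values of $\nu(m)$}
\label{Tab:nu}
\centering
\medskip
{\small
\begin{tabular}{c|ccccccccccccc}
\noalign{\hrule height1pt}
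$m$&1&2&3&4&5&6&7&8&9&10&11&12&13\\
$\nu(m)$&0&0&0&0&1&0&3&0&0&1&1&0&4\\
\hline
$m$&14&15&16&17&18&19&20&21&22&23&24&25&26\\
$\nu(m)$&3&4&0&0&0&0&1&2&1&3&0&0&4\\
\noalign{\hrule height1pt}
\end{tabular}
}
\end{table}

\begin{prop}\label{prop:div}
Let $m\geq1$. Suppose that there is a singly even self-dual
$[24m+2l,12m+l,4m+4]$ code.
\begin{enumerate}
\item[\rm(i)] If $l\in\{1,2,3\}$, then $\nu(m)\geq4$.
\item[\rm(ii)] If $l=4$, then $m$ is odd or $\nu(m)\geq1$.
\item[\rm(iii)] If $l=5$, then $(5m+1)K$ is divisible by $4$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $t=2m+1$, which is at most $\lfloor n/8\rfloor$. By~\eqref{eq:bC},
\[
 b_{2m+1}=2^{l-6}\,\frac{12m+l}{2m+1}\,
 [y^{2m}](1+y)^{5-l}(1-y^2)^{-4m-2}.
\]
The coefficients of $y^{2m}$, $y^{2m-2}$ and $y^{2m-4}$ in
$(1-y^2)^{-4m-2}$ are
\[
 \frac{(5m+1)K}{4m+1},\qquad\frac{mK}{4m+1}
 \qquad\text{and}\qquad\frac{(m-1)K}{5(4m+1)},
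\]
respectively. It follows that
\begin{equation}\label{eq:b}
 b_{2m+1}=\frac K{(2m+1)(4m+1)}\times
 \begin{cases}
 (12m+1)(14m+1)/40&\text{if }l=1,\\
 (6m+1)(8m+1)/8&\text{if }l=2,\\
 3(4m+1)(6m+1)/8&\text{if }l=3,\\
 (3m+1)(5m+1)&\text{if }l=4,\\
 (12m+5)(5m+1)/2&\text{if }l=5.
 \end{cases}
\end{equation}
By Theorem~\ref{thm:parity}, this number is an even integer.
Comparing powers of $2$ gives the three assertions.
\end{proof}

The values in~\eqref{eq:b} agree with those obtained
from~\cite[Table~1]{BW}. The new ingredient is that they must be even, and
not merely integral. Table~\ref{Tab:nu} now gives the following.

\begin{cor}\label{cor:lengths}
\begin{enumerate}
\item[\rm(i)] If $m\geq2$ is even and $\binom{5m}m$ is odd, then every
extremal self-dual code of length $24m+8$ is doubly even.
This applies to the lengths $56$, $104$, $152$, $200$, $296$, $392$, $440$
and $584$.
\item[\rm(ii)] If $1\leq m\leq25$ and $m\neq13,15$, then there is no
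extremal self-dual code of length $24m+4$ or $24m+6$.
\end{enumerate}
\end{cor}

\subsection{Length $24m+2$}

\begin{thm}\label{thm:24m+2}
For every $m\geq0$, a self-dual code of length $24m+2$ has minimum weight
at most $4m+2$.
\end{thm}

The case $m=0$ is trivial, and the cases $1\leq m\leq12$ follow from
Proposition~\ref{prop:div}~(i) and Table~\ref{Tab:nu}.
In view of~\eqref{eq:Rains}, we assume for the rest of this subsection that
\[
 m\geq13,\quad n=24m+2,\quad\text{and $C$ is a self-dual
 $[n,12m+1,4m+4]$ code}.
\]
We shall see that the ratio $b_{2m+1}/b_{2m}$ requires more short shadow
vectors than the Johnson bounds allow.

For $0\leq j\leq m$, put
\[
 w_j=4m+1-4j,\qquad x_j=j(4m+j),\qquad
 \pi_j=\frac{Q_{2m}(2m+j)B_{w_j}}{b_{2m}}
\]
and
\[
 T_j=\frac1K\binom{4m+j}j=\prod_{h=j+1}^m\frac h{4m+h}\leq5^{j-m}.
\]

\begin{lem}\label{lem:mean}
We have $0\leq\pi_j\leq0.21\,T_jB_{w_j}$ for all $j$. Moreover,
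\begin{equation}\label{eq:mean}
 \sum_{j=0}^m\pi_j=1
 \quad\text{and}\quad
 \sum_{j=0}^m\pi_jx_j=\frac{(4m+1)(14m+1)}{40}>1.4m^2+0.45m.
\end{equation}
\end{lem}

\begin{proof}
By~\eqref{eq:bC},
\[
 b_{2m}=-\frac{12m+1}m\,[y^{2m-1}](1-y)^2(1-y^2)^{-4m-2}
       =\frac{2(12m+1)K}{4m+1}.
\]
Since $Q_{2m}(2m+j)=\frac{2(2m+j)}{4m+j}\binom{4m+j}j$, we obtain
\[
 \pi_j=\frac{2m+j}{4m+j}\cdot\frac{4m+1}{12m+1}\,T_jB_{w_j}
 \leq\frac35\cdot\frac{53}{157}\,T_jB_{w_j}\leq0.21\,T_jB_{w_j}.
\]
As $w_j=N-4(2m+j)$, the first equation in~\eqref{eq:mean}
is~\eqref{eq:bS} with $t=2m$.
For the second, note that
\[
 x_jQ_{2m}(2m+j)=2(2m+1)(4m+1)\,Q_{2m+1}(2m+j).
\]
Thus~\eqref{eq:bS} with $t=2m+1$ shows that the second sum equals
\[
 2(2m+1)(4m+1)\,\frac{b_{2m+1}}{b_{2m}}.
\]
Finally, \eqref{eq:b} gives $b_{2m+1}/b_{2m}=(14m+1)/(80(2m+1))$.
\end{proof}

\begin{lem}\label{lem:short}
We have $\sum_{j\geq m/2}\pi_jx_j\leq0.0084m^2$.
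\end{lem}

\begin{proof}
If $j\geq m/2$, then $w_j\leq2m+1<d/2$.
Hence at most one shadow vector contributes to the sum.
Suppose that there is one, and let $w_j$ be its weight.
Since $x_j\leq5m^2$, Lemma~\ref{lem:mean} gives
\[
 \pi_jx_j\leq1.05\cdot5^{j-m}m^2.
\]
This proves the assertion if $j\leq m-3$.

Suppose that $j\geq m-2$, so that $w_j\leq9$.
Then every other shadow vector has weight at least $4m-5$.
Thus $\pi_h=0$ for all $h\geq2$ other than $j$, and
\[
 \sum_{h=0}^m\pi_hx_h\leq1.05m^2+x_1=1.05m^2+4m+1<1.4m^2,
\]
because $m\geq13$. This contradicts~\eqref{eq:mean}.
\end{proof}

\begin{lem}\label{lem:Johnson}
If $0\leq j<m/2$, then $B_{w_j}\leq n+1.2\,n\cdot11^{1.8m-1.4-4j}$.
\end{lem}

\begin{proof}
Put $\delta=2m+2$ and $\lambda=w_j-\delta=2m-1-4j\geq1$. Let
\[
 a=\left\lfloor\frac{m+1}5\right\rfloor,\qquad
 \rho=m+2-5a\in\{1,2,3,4,5\},\qquad
 k=\max\{\lambda-a,0\}.
\]
Let $n'=n-k$ and $w'=w_j-k$.
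Then $w'=\delta+a'$ with $a'=\min\{a,\lambda\}$.

Apply~\eqref{eq:J1} $k$ times to $B_{w_j}\leq A(n,2\delta,w_j)$.
If $k>0$, each factor is at most
\[
 \frac n{w'+1}=\frac{24m+2}{2m+3+a}\leq\frac{24m+2}{2.2m+2.4}<11.
\]
Hence $B_{w_j}\leq11^kA(n',2\delta,w')$ in all cases.
Since $n'-w'=n-w_j$ and $n-w_j-\delta=18m-1+4j<20m$, we have
\[
 w'^2-w'n'+\delta n'=\delta^2-a'(n-w_j-\delta)
 \geq\delta^2-20am=4m\rho+4.
\]
Therefore~\eqref{eq:J2} and $m\geq13$ give
\[
 B_{w_j}\leq11^k\,\frac{(2m+2)n}{4m\rho}\leq11^k\,\frac{0.54\,n}\rho.
\]
If $k=0$, this is less than $n$.
If $k>0$, then $k=1.8m-1.4-4j+\rho/5$.
The assertion follows because $0.54\cdot11^{\rho/5}/\rho<1.2$ for
$\rho=1,\ldots,5$; the largest value is $1.188$, at $\rho=5$.
\end{proof}

\begin{lem}\label{lem:tail}
Let $0.32m<j<m/2$ and put $z=j-0.32m$. Then
\[
 \pi_j\leq0.21\,n\cdot5^{j-m}+1.11\cdot1000^{-z}.
\]
\end{lem}

\begin{proof}
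The function $f(x)=\ln(1+4m/x)$ is convex and decreasing for $x>0$.
It satisfies $f(0.32m)=\ln13.5$ and $f(m)=\ln5$.
By convexity, the trapezoidal rule overestimates its integral. Hence
\begin{align*}
 \ln T_j=-\sum_{h=j+1}^mf(h)
 &\leq\frac{f(j)-f(m)}2-\int_j^mf(x)\,dx\\
 &\leq\frac{\ln2.7}2+z\ln13.5-\int_{0.32m}^mf(x)\,dx.
\end{align*}
The last integral equals
\[
 (5\ln5-4.32\ln4.32+0.32\ln0.32)\,m=(1.3613\ldots)\,m.
\]
Thus $T_j\leq1.65\,e^{-1.36m}\,13.5^z$.

Next, $1.8m-1.4-4j=0.52m-1.4-4z$.
We have $0.52\ln11<1.25$, $11^{-1.4}<0.035$ and $11^4/13.5>1000$. Therefore
\begin{align*}
 0.21\,T_j\cdot1.2\,n\cdot11^{1.8m-1.4-4j}
 &\leq0.21\cdot1.65\cdot1.2\cdot0.035\cdot ne^{-0.11m}\cdot1000^{-z}\\
 &\leq0.0146\,ne^{-0.11m}\cdot1000^{-z}.
\end{align*}
The function $(24m+2)e^{-0.11m}$ is decreasing for $m\geq13$, and it is
less than $76$ at $m=13$.
Since $0.0146\cdot76<1.11$ and $T_j\leq5^{j-m}$, the assertion follows from
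Lemmas~\ref{lem:mean} and~\ref{lem:Johnson}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:24m+2}]
Let $\theta=0.32m\cdot4.32m=1.3824m^2$.
Then $x_j\leq\theta$ for $j\leq0.32m$.
By~\eqref{eq:mean} and Lemma~\ref{lem:short},
\begin{equation}\label{eq:final}
\begin{aligned}
 0.0176m^2+0.45m&<\sum_{j=0}^m\pi_j(x_j-\theta)\\
 &\leq0.0084m^2+\sum_{0.32m<j<m/2}\pi_j(x_j-\theta).
\end{aligned}
\end{equation}
In the last sum, write $z_j=j-0.32m$.
Then $x_j-\theta=z_j(4.32m+j)$ is positive and less than both $m^2$ and
$5mz_j$.
By Lemma~\ref{lem:tail}, that sum is at most
\begin{equation}\label{eq:two}
 0.21\,nm^2\sum_{j\leq(m-1)/2}5^{j-m}
 +5.55\,m\sum_{j>0.32m}z_j\,1000^{-z_j}.
\end{equation}
Since $(24m+2)5^{-(m+1)/2}$ is decreasing, the first term
of~\eqref{eq:two} is at most
\[
 0.21\cdot\frac54\cdot314\cdot5^{-7}m^2<0.002m^2.
\]
For each integer $h\geq0$, exactly one $z_j$ lies in the interval $(h,h+1]$.
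The function $z\,1000^{-z}$ has maximum $1/(e\ln1000)$ and is decreasing
for $z\geq1$. Hence
\[
 \sum_{j>0.32m}z_j\,1000^{-z_j}
 \leq\frac1{e\ln1000}+\sum_{h\geq1}h\,1000^{-h}<0.055.
\]
So the second term of~\eqref{eq:two} is less than $0.31m$.
Now~\eqref{eq:final} gives
\[
 0.0176m^2+0.45m<0.0104m^2+0.31m,
\]
which is false. Thus $C$ does not exist.
\end{proof}

The bound in Theorem~\ref{thm:24m+2} is attained at the lengths $2$, $26$
and $50$ (see~\cite{CS} and~\cite{RS}).

\section{Optimal singly even self-dual codes}\label{Sec:4}

In this section, we combine the upper bounds of Section~\ref{Sec:3} with
known codes to obtain exact values of $d_I(n)$.

\subsection{Lengths 56 and 104}

We use the following standard neighbor construction (see~\cite{BP}).

\begin{lem}\label{lem:neighbor}
If there is a doubly even self-dual code $D$ of length $n$ and minimum
weight $d\geq8$, then $d_I(n)\geq d-2$.
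\end{lem}

\begin{proof}
Let $v\in\FF_2^n$ have weight $4$.
The linear map $x\mapsto x+(x\cdot v)v$ preserves the inner product, so the
image $D'$ of $D$ is self-dual.
If $x\cdot v=1$, then $\wt(x+v)=\wt(x)\pm2$.
Hence $D'$ has minimum weight at least $d-2$.
Since $v\notin D$, some $x\in D$ satisfies $x\cdot v=1$.
Therefore $D'$ is singly even.
\end{proof}

Doubly even self-dual $[56,28,12]$ and $[104,52,20]$ codes exist; the
extended quadratic residue code is an example of the latter
(see~\cite{RS}).
Together with Theorem~\ref{thm:56} and Corollary~\ref{cor:lengths}~(i),
this determines both values.

\begin{thm}\label{thm:values}
We have $d_I(56)=10$ and $d_I(104)=18$.
\end{thm}

By~\cite[Table~I]{CS}, the smallest length of a singly even self-dual code
with minimum weight $12$ is $56$ or $60$ (see also~\cite{H60}).

\begin{cor}
The smallest length of a singly even self-dual code with minimum weight
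$12$ is $60$.
\end{cor}

\subsection{Table of $d_I(n)$}

The value of $d_I(n)$ was already known for all even $n\leq68$ other than
$56$ (see~\cite{CS}, \cite{H20} and~\cite{RS}).
Theorem~\ref{thm:values} fills this gap.
Table~\ref{Tab:d} lists the values for $46\leq n\leq68$.

\begin{table}[thb]
\caption{Largest minimum weights $d_I(n)$ $(n=46,48,\ldots,68)$}
\label{Tab:d}
\centering
\medskip
{\small
\begin{tabular}{c|cccccccccccc}
\noalign{\hrule height1pt}
$n$&46&48&50&52&54&\textbf{56}&58&60&62&64&66&68\\
\hline
$d_I(n)$&10&10&10&10&10&\textbf{10}&10&12&12&12&12&12\\
\noalign{\hrule height1pt}
\end{tabular}
}
\end{table}

The smallest undecided length is now $70$, where the existence of a
self-dual $[70,35,14]$ code is open.
Our results also do not decide the existence of singly even self-dual
$[80,40,16]$ and $[82,41,16]$ codes, for which~\eqref{eq:b} gives the even
values $b_7=800$ and $b_7=1640$.

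\end{document}
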